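\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\vp}{\varphi}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}

\title{Interfaces of the highly compressible Navier-Stokes equations -- Darcy's law or free flight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the one-dimensional Navier-Stokes equations with viscosity $\rho^\alpha$, pressure $\ep\rho^\gamma$ and a continuous, compactly supported initial density. For all $\alpha,\gamma>1$ and bounded data of any size, we construct global weak solutions with Lipschitz vacuum interfaces. For well prepared data the density is known to converge, as $\ep\to0$, to a solution of the porous medium equation. We prove that the interfaces converge for all times if and only if $\gamma\geq\alpha$. In that case the error is $O(\ep)$ and Darcy's law holds, with a memory term if $\gamma=\alpha$. If $\gamma<\alpha$, the interface of every weak solution is a convex function of time, for every $\ep>0$, and some data of finite energy propagate with infinite speed. For regular data the limit interface then follows the porous medium front while this front accelerates, and leaves it along the tangent when it starts to slow down.

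\section{Introduction}

A one-dimensional barotropic gas with degenerate viscosity and Mach number $\ep^{-1/2}$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\pt\rho+\px(\rho u)=0,\\
\pt(\rho u)+\px(\rho u^2)-\px(\rho^\alpha\px u)+\ep\px\rho^\gamma=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}
\end{equation}
where $\rho$ is the density and $u$ the velocity. Throughout the paper $\alpha>1$, $\gamma>1$ and $0<\ep\leq1$. In terms of the effective velocity
$$v=u+\px\vp(\rho),\qquad \vp(\rho)=\frac{\rho^{\alpha-1}}{\alpha-1},$$
which underlies the entropy of D. Bresch and B. Desjardins \cite{BD}, the system becomes
\begin{equation}\label{NSv}
\pt\rho-\tfrac1\alpha\partial_{xx}\rho^\alpha+\px(\rho v)=0,\qquad
\pt(\rho v)+\px(\rho uv+\ep\rho^\gamma)=0.
\end{equation}
If $v$ vanishes initially, the density converges as $\ep\to0$ to the solution of the porous medium equation
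\begin{equation}\label{PM}
\pt\tilde\rho=\tfrac1\alpha\partial_{xx}\tilde\rho^\alpha,\qquad\tilde\rho|_{t=0}=\rho_0 .
\end{equation}
This limit was found by B. Haspot \cite{H1}. Rates of convergence are due to B. Haspot and E. Zatorska \cite{HZ} on the line and to Z. Liang \cite{Liang} in higher dimension. Related limits are treated in \cite{CD,NZ}.

The best known feature of \eqref{PM} is that compactly supported solutions have interfaces, which move according to Darcy's law. It is shown in \cite{HZ}, for $\alpha\leq3/2$, that little Navier-Stokes mass lies beyond them. The last section of that paper raises three questions. Does \eqref{NS} have global solutions with interfaces when the density meets the vacuum continuously? Is Darcy's law the right condition on these interfaces? Are they close to those of \eqref{PM}?

We answer the three questions for all exponents. For bounded data the answer to the first is yes. The answer to the other two depends on the sign of $\gamma-\alpha$, for the following reason. Let $R(t,m)$ be the density at the point that has mass $m$ on its right. We shall see that the momentum of this outer layer of gas equals
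$$\frac1\alpha R^\alpha(t,m)+\ep\int_0^tR^\gamma(t',m)\,dt' .$$
Near a moving porous medium front, $R^\alpha$ is of order $m$. If $\gamma\geq\alpha$, the second term is a small perturbation of the first, uniformly in $m$. If $\gamma<\alpha$, it dominates as $m\to0$, however small $\ep$ is. Since it increases with time, the edge of the gas can never slow down, whereas the porous medium front eventually does.

Let us review what is known about the free boundary problem. Densities with a jump at the boundary are treated in \cite{JXZ} and, for $\gamma\geq\alpha>1$, in \cite{YZZ2}. For continuous densities, T. Yang and H. Zhao \cite{YZ} obtained local weak solutions in Lagrangian coordinates, and global ones were found for small $\alpha$ in \cite{YZhu,VYZ}. A. Yang, X. Zhao and W. Zhou \cite{YZZ1} obtained global smooth solutions when $\gamma\geq\alpha+1$. For $\alpha=1$, large global solutions that are classical up to the boundary were constructed by Z. Xin, J. Zhang and S. Zhu \cite{XZZ} and, in spherical symmetry, by G.-Q. Chen, J. Zhang and S. Zhu \cite{CZZ}. S. Hu, Z. Xin and Y. Yuan \cite{HXY} studied small radial perturbations of affine motions for $\gamma=\alpha$. All of these works lie in the range $\gamma\geq\alpha$. So do the maximum principles of \cite{H2,CDNP,BH}, because $v$ relaxes to $u$ at the rate $\ep\gamma\rho^{\gamma-\alpha}$, which is otherwise unbounded near the vacuum. We know of no earlier result on the convergence of the interfaces, nor on their global existence for general large data when $\gamma<\alpha$.

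To cover all exponents we prove an approximate maximum principle for the pair $(u,v)$. It uses the entropies $f(\rho)e^{\la u}+e^{\la v}$. The first summand is modelled on the exponential entropies of P. Lax \cite{Lax} and the weak entropies of \cite{LPT}, and it cancels the work of the pressure at low density. The second supplies a weighted Bresch-Desjardins dissipation, which absorbs the resulting error. The idea of controlling weak entropies of viscous flows by a dissipation of the density gradient comes from G.-Q. Chen and M. Perepelitsa \cite{CP}. We then let $\la\to\infty$ by Moser's iteration \cite{Mo}, lowering the density threshold at each step.

Section \ref{S2} contains the statements and Section \ref{S3} the known results that we use. The proofs are given in Section \ref{S4}. Section \ref{S5} describes what they leave undecided.

{\bf Notation:} Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\alpha$, $\gamma$ and the initial data. In particular they do not depend on $\ep$ or on time. The subscripts $t,x,y$ denote derivatives.

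\section{Main results}\label{S2}

We always assume that
\begin{equation}\label{data}
\begin{gathered}
0\leq\rho_0\in C_c(\R),\qquad M=\int_\R\rho_0\,dx>0,\qquad\int_\R x\rho_0\,dx=0,\\
\sqrt{\rho_0}\,u_0\in L^2(\R),\qquad \px\rho_0^{\alpha-\frac12}\in L^2(\R).
\end{gathered}
\end{equation}
The condition on the first moment only fixes the origin. Let $[a,b]$ be the convex hull of the support of $\rho_0$. We call the data {\it well prepared} if $\rho_0u_0+\frac1\alpha\px\rho_0^\alpha=0$. We call them {\it bounded} if $u_0\in L^\infty(\R)$ and $\vp(\rho_0)$ is Lipschitz. In the latter case we set $u_0=0$ on $\{\rho_0=0\}$ and $v_0=u_0+\px\vp(\rho_0)$. Vacuum inside $[a,b]$ is allowed.

We use the notion of solution of \cite{JX,HZ}.

\begin{definition}\label{Def}
A pair $(\rho,u)$ is a weak solution of \eqref{NS} if $\rho\geq0$ is continuous on $[0,\infty)\times\R$, if for all $T>0$
$$\rho\in L^\infty(0,T;L^1\cap L^\infty(\R)),\qquad\sqrt\rho\,u,\ \px\rho^{\alpha-\frac12}\in L^\infty(0,T;L^2(\R)),$$
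and if \eqref{NS} holds against test functions in $C_c^\infty([0,\infty)\times\R)$, with
\begin{equation}\label{visc}
\rho^\alpha\px u:=\px(\rho^\alpha u)-\tfrac{2\alpha}{2\alpha-1}\sqrt\rho\,u\,\px\rho^{\alpha-\frac12}.
\end{equation}
\end{definition}

No energy inequality is required. The right interface of a weak solution $(\rho_\ep,u_\ep)$ is
$$s_\ep(t)=\sup\,{\rm supp}\,\rho_\ep(t,\cdot)\in\R\cup\{+\infty\},$$
and $\tilde s(t)$ is that of $\tilde\rho$. The left interface is treated by reflection. For $0<m<M$ let $X(t,m)$ be a point with $\int_{X}^\infty\rho_\ep(t,x)\,dx=m$, and set
$$\langle u_\ep\rangle_m(t)=\frac1m\int_X^\infty\rho_\ep u_\ep\,dx,\qquad
D_m(t)=\frac{\rho_\ep^\alpha(t,X)}{\alpha m},\qquad F_m(t)=\frac{\ep\rho_\ep^\gamma(t,X)}{m}.$$
These quantities do not depend on the choice of $X$. They are the averages, over the outer layer of mass $m$, of the velocity, of the Darcy velocity $-\px\vp(\rho_\ep)$, and of the pressure force $-\ep\rho_\ep^{-1}\px\rho_\ep^\gamma$.

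The first theorem shows that interfaces exist.

\begin{theorem}\label{T1}
Let the data be bounded, with $K_-\leq u_0,v_0\leq K_+$ a.e. in $\R$. For every $\ep\in(0,1]$ there is a weak solution such that $\rho_\ep\leq C$ and, a.e. in $(0,\infty)\times\R$,
\begin{equation}\label{bound}
K_--\omega(\ep)\leq u_\ep,\,v_\ep\leq K_++\omega(\ep),\qquad \omega(\ep)=C\ep^{1/3}\log(2/\ep).
\end{equation}
Its support is compact at all times. The function $s_\ep$ is Lipschitz, $\dot s_\ep$ obeys the bounds \eqref{bound}, and $\langle u_\ep\rangle_m\to\dot s_\ep$ weakly-$*$ in $L^\infty(0,\infty)$ as $m\to0$.
\end{theorem}

Below, ``the solutions of Theorem \ref{T1}'' are those produced by its proof. The next two theorems describe the two regimes.

\begin{theorem}\label{T2}
Let $\gamma\geq\alpha$ and let the data be well prepared.

\noindent 1. Every weak solution satisfies, for $0\leq t\leq T$,
\begin{equation}\label{sandwich}
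\tilde s(t)\leq s_\ep(t)\leq e^{Lt}\tilde s(t),\qquad L=\alpha\ep\|\rho_\ep\|_{L^\infty((0,T)\times\R)}^{\gamma-\alpha}.
\end{equation}
2. Let the data be bounded as well. For the solutions of Theorem \ref{T1} and a.e. $t>0$, the one-sided limits $u_\ep(t,s_\ep(t)^-)$ and $D(t)=-\px\vp(\rho_\ep)(t,s_\ep(t)^-)$ exist, and
\begin{equation}\label{Darcy}
\dot s_\ep(t)=u_\ep(t,s_\ep(t)^-)=
\begin{cases}D(t)&\text{if }\gamma>\alpha,\\
D(t)+\alpha\ep\int_0^tD(t')\,dt'&\text{if }\gamma=\alpha.\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $\gamma<\alpha$, let the data be well prepared, and consider any weak solution.

\noindent 1. The function $s_\ep:[0,\infty)\to\R\cup\{+\infty\}$ is convex, and $s_\ep\geq\tilde s$. Moreover, for $0<t_0\leq t$,
\begin{equation}\label{linear}
s_\ep(t)\geq b+\frac{\tilde s(t_0)-b}{t_0}\,t,\qquad s_\ep(t)\geq b+c_0t,
\end{equation}
where $c_0=\liminf_{x\uparrow b}\vp(\rho_0(x))/(b-x)\in[0,\infty]$. In particular, if $c_0=\infty$, the support is unbounded for every $t>0$.

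\noindent 2. If $s_\ep(T)<\infty$, then as $m\to0$
\begin{equation}\label{Newton}
D_m\to0\ \text{ in }L^1_{loc}([0,T)),\qquad F_m\to\ddot s_\ep\ \text{ in }\mathcal D'(0,T).
\end{equation}
\end{theorem}

\begin{remark}
The solutions of Theorem \ref{T1}, like those of \cite{JX,HZ}, have densities bounded uniformly in $\ep$. For $\gamma\geq\alpha$, \eqref{sandwich} therefore gives $s_\ep-\tilde s=O(\ep)$ locally uniformly in time. For $\gamma<\alpha$, \eqref{linear} gives linear growth at a rate independent of $\ep$, while $\tilde s(t)$ grows like $t^{1/(\alpha+1)}$. Convergence then fails at all large times, for all well prepared data. By \eqref{Newton}, the Darcy velocity vanishes at the interface, which obeys Newton's law instead.
\end{remark}

\begin{remark}
Well prepared data with $\rho_0=(1-x^2)_+^\beta$ satisfy \eqref{data} when $\beta>\frac1{2\alpha-1}$. If $\gamma\geq\alpha$, all weak solutions keep a compact support. If $\gamma<\alpha$, there is a compactly supported solution for $\beta\geq\frac1{\alpha-1}$, and there is none for $\beta<\frac1{\alpha-1}$. In this family, the Lipschitz condition of Theorem \ref{T1} is thus sharp.
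\end{remark}

It remains to locate the interface in the limit $\ep\to0$ when $\gamma<\alpha$. Let $\Sigma\subset[0,\infty)\times\R$ be the region strictly between the two interfaces of $\tilde\rho$. We call $\tilde\rho$ {\it regular} if $\tilde\rho>0$ in $\Sigma$ and $\tilde u=-\px\vp(\tilde\rho)$ extends continuously to $\overline\Sigma$.

\begin{theorem}\label{T4}
Let $\gamma<\alpha$, let the data be well prepared and bounded, and consider the solutions of Theorem \ref{T1}.

\noindent 1. If $\vp(\rho_0)$ is concave on $[a,b]$, then for all $t\geq0$
$$0\leq s_\ep(t)-(b+c_0t)\leq\omega(\ep)\,t.$$
2. If $\tilde\rho$ is regular, then $s_\ep\to\tilde s$ uniformly on $[0,T]$ if and only if $\tilde s$ is convex on $[0,T]$. If $\tilde s$ is convex on $[0,t_*]$, $0\leq t_*<T$, and $\dot{\tilde s}\leq\dot{\tilde s}(t_*)$ on $[t_*,T]$, then, uniformly on $[0,T]$,
$$\lim_{\ep\to0}s_\ep(t)=\begin{cases}\tilde s(t)&\text{for }t\leq t_*,\\
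\tilde s(t_*)+(t-t_*)\,\dot{\tilde s}(t_*)&\text{for }t\geq t_*.\end{cases}$$
\end{theorem}

Part 1 applies to the Barenblatt profiles. Their front grows like $t^{1/(\alpha+1)}$, but the Navier-Stokes interfaces converge to a straight line.

\section{Overview of known results}\label{S3}

\subsection{Solutions of the Navier-Stokes system}

Weak solutions for general data \eqref{data} with $\rho_0|u_0|^{2+\nu}\in L^1(\R)$, $\nu>0$ small, are provided by Q. Jiu and Z. Xin \cite{JX}; see also \cite[Theorem 3.1]{HZ}. Our proofs do not use this result. They rely on smooth periodic solutions.

Replace the viscosity in \eqref{NS} by a smooth function $\mu$ on $(0,\infty)$ with
\begin{equation}\label{mu}
\rho^\alpha\leq\mu(\rho)\leq1+\rho^\alpha .
\end{equation}
Consider a smooth solution with positive density and period $\ell$ in $x$. Let $y=\int_{\xi(t)}^x\rho\,dx'$ be the mass coordinate, where $\xi$ is a particle path. It ranges over a circle $\T$ whose length $|\T|$ is the mass of one period. In the variables $(t,y)$,
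\begin{equation}\label{Lag}
\rho_t=-\rho^2u_y,\qquad u_t+P_y=(Au_y)_y,\qquad P=\ep\rho^\gamma,\quad A=\rho\mu(\rho).
\end{equation}
Let $q'(\rho)=\mu(\rho)/\rho$ and $v=u+q_y$. Since $q_t=-Au_y$,
\begin{equation}\label{relax}
v_t=-P_y=-\kappa\,(v-u),\qquad\kappa=\ep\gamma\rho^\gamma/\mu(\rho)>0 .
\end{equation}
With $E=\ep\rho^{\gamma-1}/(\gamma-1)$, the energy and Bresch-Desjardins identities are
\begin{equation}\label{energy}
\begin{aligned}
&\frac d{dt}\int_\T\Big(\frac{u^2}2+E\Big)dy+\int_\T Au_y^2\,dy=0,\\
&\frac d{dt}\int_\T\Big(\frac{v^2}2+E\Big)dy+\int_\T P_yq_y\,dy=0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{smooth}
If $\mu$ satisfies \eqref{mu} and $\inf\mu>0$, then smooth periodic data with positive density generate a global smooth periodic solution with positive density.
\end{theorem}

This is the classical argument of Ya. Kanel' \cite{Ka}; see \cite{MV} for general viscosities and \cite{CDNP} for the periodic setting. A local solution continues as long as $\rho$ stays in a compact subset of $(0,\infty)$. Now \eqref{energy} bounds $q_y=v-u$ in $L^2(\T)$, the density takes the value $|\T|/\ell$ at each time, and $q$ maps $(0,\infty)$ onto $\R$.

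We also use the local maximum estimate of \cite{Mo}. Let $O$ be a bounded open interval, $O'\Subset O$, and $\theta\leq A\leq1/\theta$ with $\theta>0$. Every Lipschitz $w\geq0$ with $w_t\leq(Aw_y)_y$ weakly in $(-1,T)\times O$ satisfies
\begin{equation}\label{Moser}
\sup_{(0,T)\times O'}w\leq C(\theta,T,O,O')\,\|w\|_{L^2((-1,T)\times O)} .
\end{equation}

\subsection{The porous medium equation}

The following facts can be found in the book of J. L. V\'azquez \cite{Va}. Problem \eqref{PM} has a unique nonnegative, bounded, integrable weak solution, and ordered data give ordered solutions. The solution is continuous and compactly supported, and it conserves mass and centre of mass. The interface $\tilde s$ is continuous and nondecreasing, and $t^{-1/(\alpha+1)}\tilde s(t)$ has a positive limit as $t\to\infty$. For $t>0$ its right derivative is $\tilde u(t,\tilde s(t)^-)$, which is Darcy's law. For $c,d>0$, the datum
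\begin{equation}\label{Bar}
\vp(\rho)=\frac c{2d}\big(d^2-(x-b+d)^2\big)_+
\end{equation}
generates a Barenblatt solution whose right interface leaves $b$ with speed $c$.

If $\tilde\rho$ is regular, Darcy's law shows that $\tilde s\in C^1([0,\infty))$. Regularity is known to hold when $\vp(\rho_0)$ is smooth on $[a,b]$, positive on $(a,b)$, and has nonzero slopes at $a$ and $b$; see \cite{An,CF}.

\section{Proof of main results}\label{S4}

We begin with two lemmas on arbitrary weak solutions, followed by the a priori estimates for smooth ones. The index $\ep$ is dropped when it is fixed.

\subsection*{The outer layer of a weak solution}

Let $(\rho,u)$ be a weak solution. Since $\rho u\in L^\infty(0,T;L^1)$, mass is conserved. Testing the continuity equation with $\min(x^2,N^2)$ and letting $N\to\infty$ shows that $\int x^2\rho\,dx$ is bounded on $[0,T]$. The function $\mm(t,x)=\int_x^\infty\rho\,dx'$ is therefore continuous. It satisfies $\mm_x=-\rho$ and $\mm_t=\rho u$, and it maps the measure $\rho\,dx$ to the Lebesgue measure on $(0,M)$. With $X=X(t,m)$, put
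$$R(t,m)=\rho(t,X),\qquad Y(t,m)=\int_X^\infty x\rho\,dx,\qquad U(t,m)=\int_X^\infty\rho u\,dx .$$
Then $Y(t,m)=\int_0^mX(t,m')\,dm'$ is concave in $m$, and
\begin{equation}\label{sY}
Y(t,m)/m\ \uparrow\ s(t)\qquad\text{as }m\downarrow0 .
\end{equation}
By \eqref{data}, $Y(0,\cdot)$ vanishes at $0$ and at $M$. Hence $Y(0,\cdot)\geq0$.

\begin{lemma}\label{L1}
The function $R$, extended by $0$ at $m=0$ and $m=M$, is continuous on $[0,\infty)\times[0,M]$, and
\begin{equation}\label{YU}
Y(t,m)=Y(0,m)+\int_0^tU(t',m)\,dt' .
\end{equation}
If the data are well prepared, then for a.e. $t$ and all $m$
\begin{equation}\label{UV}
U=\tfrac1\alpha R^\alpha+V,\qquad V(t,m):=\ep\int_0^tR^\gamma(t',m)\,dt' .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $q=\rho^\alpha/\alpha$, so that $q_x=\frac2{2\alpha-1}\sqrt\rho\,\px\rho^{\alpha-1/2}$. By the Cauchy-Schwarz inequality, $R^\alpha(t,\cdot)$ is $\frac12$-H\"older continuous on $[0,M]$, uniformly for $t\leq T$. As $R(t,\mm(t,x))=\rho(t,x)$ and $\rho,\mm$ are continuous, so is $R$.

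We next derive the equation for $v$. Let $g\in C^2([0,\infty))$ vanish near $0$. Mollify the continuity equation in $x$, apply the chain rule and pass to the limit. This is allowed because $\rho$ is continuous and $\rho_x$ is locally square integrable on $\{\rho>0\}$. We obtain
$$\pt g(\rho)+\px\big(g'(\rho)\rho u\big)=g''(\rho)\rho u\rho_x,$$
with initial value $g(\rho_0)$. Let $g''$ increase to $(\alpha-1)\rho^{\alpha-2}$. Since $uq_x\in L^\infty(0,T;L^1)$, dominated convergence gives $q_t+\px(\rho^\alpha u)=(\alpha-1)uq_x$. So \eqref{visc} reads $\rho^\alpha\px u=-q_t-uq_x$. The momentum equation thus becomes the second equation of \eqref{NSv}, for $\rho v=\rho u+q_x$ and with the corresponding initial value.

Let $\psi\in C([0,M])$ and $\phi(t,x)=\int_{\mm(t,x)}^M\psi\,dm$. Then $\phi$ and $\phi_x=\rho\psi(\mm)$ are bounded and continuous, and $\phi_t=-\rho u\psi(\mm)$ lies in $L^\infty(0,T;L^2)$. Consider the equation for $\rho v$ and the equation $\pt(x\rho)+\px(x\rho u)=\rho u$. Their densities lie in $L^\infty(0,T;L^1\cap L^2)$ and their fluxes in $L^\infty(0,T;L^1)$. By mollification and truncation, we may test both with $\phi$. The transport terms cancel, and
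$$\frac d{dt}\int x\rho\,\phi\,dx=\int\rho u\,\phi\,dx,\qquad
\frac d{dt}\int\rho v\,\phi\,dx=\ep\int_0^M\psi R^\gamma\,dm .$$
By Fubini's theorem, $\int\rho w\phi\,dx=\int_0^M\psi(m)\int_{X(t,m)}^\infty\rho w\,dx\,dm$ for $w=x,u,v$. As $\psi$ is arbitrary, the first identity gives \eqref{YU}. For well prepared data the second gives $\int_X^\infty\rho v\,dx=V$, which is \eqref{UV}. $\Box$

\begin{lemma}\label{L2}
Let the data be well prepared. Then $s\geq\tilde s$. If $V\leq LY$ on $[0,T]\times[0,M]$ for some $L\geq0$, then $s(t)\leq e^{Lt}\tilde s(t)$ on $[0,T]$.
\end{lemma}

\noindent{\it Proof.} We use the twice integrated, or dual, form of the porous medium equation (see \cite{Va}). Let $G(t,x)=\int_x^\infty(x'-x)\rho\,dx'$, and define $\tilde G$ from $\tilde\rho$ in the same way. Then $G_{xx}=\rho$, and $G(t,x)=0$ exactly when $x\geq s(t)$. Write $\mathcal NG=G_t-\frac1\alpha(G_{xx})^\alpha$. Since $G_t=U(t,\mm)$, Lemma \ref{L1} shows that $G_t$ is continuous and
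$$\mathcal NG=V(t,\mm(t,x))\geq0,\qquad\mathcal N\tilde G=0 .$$
We have $U(t,M)=0$, so the centre of mass stays at $0$. By the bound on the second moment, $G-M\max(-x,0)\to0$ as $|x|\to\infty$, uniformly on $[0,T]$. The same holds for $\tilde G$.

Two such functions with $\mathcal NG_1\leq\mathcal NG_2$ and equal initial values satisfy $G_1\leq G_2$. Otherwise, for small $\delta>0$, $G_1-G_2-\delta t$ would attain a positive maximum at a positive time. There $\pt(G_1-G_2)\geq\delta$ and $0\leq\partial_{xx}G_1\leq\partial_{xx}G_2$, a contradiction. Thus $\tilde G\leq G$, and $\tilde s\leq s$.

Suppose now that $V\leq LY$. Since $Y(t,\mm(t,x))=G-xG_x$, we have $\mathcal NG\leq L(G-xG_x)$. The function $\bar G(t,x)=e^{-Lt}G(t,e^{Lt}x)$ has the same initial value and the same behaviour at infinity as $G$, and
$$\bar G_t\leq\tfrac1\alpha e^{-(\alpha+1)Lt}(\bar G_{xx})^\alpha\leq\tfrac1\alpha(\bar G_{xx})^\alpha .$$
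Hence $\bar G\leq\tilde G$, which gives $e^{-Lt}s(t)\leq\tilde s(t)$. $\Box$

\subsection*{An approximate maximum principle}

In this subsection $(\rho,u)$ is a smooth solution of \eqref{Lag} on $[0,T]\times\T$, with $\rho>0$ and $\mu$ as in \eqref{mu}. We assume that
\begin{equation}\label{class}
C_0^{-1}\leq|\T|\leq C_0,\qquad\ell\geq\max(1,T),\qquad\rho,|u|,|v|\leq C_0\ \text{ at }t=0 .
\end{equation}
Constants depend only on $\alpha$, $\gamma$ and $C_0$. We have $|(\rho^\alpha)_y|\leq\alpha|v-u|$ and $\min_\T\rho\leq|\T|/\ell$. So \eqref{energy} yields a constant $\bar\rho\geq1$ with
\begin{equation}\label{basic}
\rho\leq\bar\rho,\qquad\int_0^T\!\!\int_\T\Big(Au_y^2+\ep\big|(\rho^{\frac{\alpha+\gamma}2})_y\big|^2\Big)dy\,dt\leq C .
\end{equation}
Let $\mathcal T_r=\{t\in[0,T]:\max_\T\rho(t,\cdot)>r\}$. We claim that
\begin{equation}\label{time}
|\mathcal T_r|\leq C\ep^{-1}r^{-\alpha-\gamma}\qquad\text{for }0<r\leq\bar\rho .
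\end{equation}
If $r\geq2|\T|/\ell$, the oscillation of $\rho^{(\alpha+\gamma)/2}$ is at least $cr^{(\alpha+\gamma)/2}$ at each time in $\mathcal T_r$, and \eqref{basic} applies. If $r<2|\T|/\ell$, then $|\mathcal T_r|\leq T\leq\ell\leq2C_0/r$. This proves the claim.

Set
$$B=1+\max_{[0,T]\times\T}|u-v|,\qquad c_\gamma=\min\Big\{\frac19,\frac{\gamma-1}3\Big\}.$$
At this stage $B$ is finite, but we have no bound on it.

\begin{lemma}\label{L3}
Let $\la,r>0$ satisfy
\begin{equation}\label{small}
\ep r^{\gamma-1}\la^2(1+\la B)\leq c_\gamma .
\end{equation}
There are functions $f,H$ of $\rho$, with $1\leq f\leq2$ and $0\leq H\leq3P$, such that $\eta=fe^{\la u}+e^{\la v}$ and $Q=\la e^{\la u}(H-fAu_y)$ satisfy, almost everywhere,
\begin{equation}\label{ent}
\eta_t+Q_y+\frac{\la^2}2Ae^{\la u}u_y^2\leq9\la^2\frac{P^2}Ae^{\la u}\,\one_{\{\rho>r\}} .
\end{equation}
\end{lemma}

\noindent{\it Proof.} We define $f$ and $H$ by
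$$f(\rho)=1+\la^2\int_0^{\min(\rho,r)}\frac{H(z)}{z^2}\,dz,\qquad H(\rho)=\int_0^\rho(1+f(z))P'(z)\,dz .$$
This is a fixed point problem for $f$. We have $\la^2\int_0^rP(z)z^{-2}dz=\la^2\ep r^{\gamma-1}/(\gamma-1)\leq1/3$. The associated map is therefore a contraction of the set of continuous functions with values in $[1,2]$ into itself. Its fixed point is locally Lipschitz on $(0,\infty)$, and $0\leq H\leq3P$.

Along the solution, $f_t=-\la^2Hu_y\one_{\{\rho\leq r\}}$ a.e. and $H_y=(1+f)P_y$. From \eqref{Lag} and \eqref{relax} we obtain
\begin{multline}\label{identity}
\eta_t+Q_y+\la^2fAe^{\la u}u_y^2+\la(e^{\la v}-e^{\la u})P_y\\
=\la^2He^{\la u}u_y\one_{\{\rho>r\}}-\la Ae^{\la u}u_yf_y .
\end{multline}
By Young's inequality, the right-hand side is at most
$$\frac{\la^2}2Ae^{\la u}u_y^2+9\la^2\frac{P^2}Ae^{\la u}\one_{\{\rho>r\}}+Ae^{\la u}f_y^2 .$$
We have $P_yq_y=\gamma P\mu\rho^{-2}\rho_y^2$ and $|f_y|\leq3\la^2P\rho^{-2}|\rho_y|\one_{\{\rho\leq r\}}$. Hence, by \eqref{small},
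$$Af_y^2\leq9\la^4\ep r^{\gamma-1}P_yq_y\leq\frac{\la^2}{1+\la B}P_yq_y .$$
On the other hand $v-u=q_y$, and $(e^z-1)/z\geq1/(1+|z|)$ for real $z\neq0$. Therefore
$$\la(e^{\la v}-e^{\la u})P_y\geq\frac{\la^2}{1+\la B}e^{\la u}P_yq_y\geq Ae^{\la u}f_y^2 .$$
Inserting these bounds and $f\geq1$ in \eqref{identity} gives \eqref{ent}. $\Box$

\begin{proposition}\label{P}
Let $K\in\R$.

\noindent 1. If $u,v\leq K$ at $t=0$, then $u,v\leq K+C\ep^{1/3}\log(2/\ep)$ on $[0,T]\times\T$. The same statement holds for $-u,-v$.

\noindent 2. Let $0<\sigma<|\T|/8$. Suppose that $u,v\leq K$ on $\{0\}\times\{|y|\leq3\sigma\}$ and that $u\leq K$ on $[0,T]\times\{2\sigma\leq|y|\leq3\sigma\}$. Then
$$u\leq K+C(\sigma,T)\,\ep^{1/3}\log(2/\ep)\qquad\text{on }[0,T]\times\{|y|\leq2\sigma\}.$$
\end{proposition}

\noindent{\it Proof.} Subtracting a constant from $u$ and $v$ leaves \eqref{Lag}, \eqref{relax}, \eqref{basic} and $B$ unchanged, so we take $K=0$. Fix $c_1\in(0,1]$ with $2\bar\rho^{\gamma-1}c_1^2\leq c_\gamma$. For $k\geq0$ let
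$$\la_k=2^kc_1(\ep B)^{-1/3},\qquad r_k=8^{-k/(\gamma-1)}\bar\rho .$$
Both $\ep r_k^{\gamma-1}\la_k^2$ and $\ep r_k^{\gamma-1}\la_k^3B$ are at most $\bar\rho^{\gamma-1}c_1^2$. So $(\la_k,r_k)$ satisfies \eqref{small}.

\medskip
\noindent{\it Part 1.} Let $I=\T$ and
\begin{align*}
Z_k&=1+\sup_{t\leq T}\int_Ie^{\la_ku}dy+\la_k^2\int_0^T\!\!\int_IAe^{\la_ku}u_y^2\,dy\,dt,\\
S_k&=\la_k^2r_k^{-\alpha-1}\int_0^T\!\!\int_{I\cap\{\rho>r_k\}}e^{\la_ku}dy\,dt .
\end{align*}
Initially $\eta\leq3$. Integrating \eqref{ent} gives $Z_k\leq C(1+S_k)$. As $r_0=\bar\rho$, we have $S_0=0$ and $Z_0\leq C$.

To estimate $S_{k+1}$, put $r=r_{k+1}$ and $h=\min\{|I|,r^\alpha/(2\alpha B)\}$. Let $y_0\in I$ with $\rho(t,y_0)>r$, and choose an arc of length $h$ in $I$ containing $y_0$. Since $|(\rho^\alpha)_y|\leq\alpha B$, we have $\rho\geq r/2$ on this arc, and so $A\geq(r/2)^{\alpha+1}$. Apply on the arc the inequality $w(y_0)^2\leq\frac2h\int w^2+2h\int w_y^2$, with $w=e^{\la_ku/2}$. Taking the supremum over $y_0$ and integrating in time, we find
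$$\int_{\mathcal T_r}\ \sup_{I}\big(e^{\la_ku}\one_{\{\rho>r\}}\big)\,dt\leq C\Big(\frac{|\mathcal T_r|}h+r^{-\alpha-1}\Big)Z_k .$$
Now $e^{\la_{k+1}u}=(e^{\la_ku})^2$ and $\la_{k+1}^2\leq4^{k+1}\ep^{-2/3}$. Together with \eqref{time}, this gives $S_{k+1}\leq C^{k+1}B\ep^{-2}Z_k^2$. Hence
\begin{equation}\label{iter}
Z_{k+1}\leq\Gamma^{k+1}Z_k^2,\qquad\Gamma=CB\ep^{-2}\geq1 .
\end{equation}
Since $\sum_{k\geq1}k2^{-k}=2$, it follows that
$$\|e^{\la_0u(t)}\|_{L^{2^k}(I)}\leq Z_k^{2^{-k}}\leq Z_0\Gamma^2 .$$
Letting $k\to\infty$, we obtain on $[0,T]\times I$
\begin{equation}\label{supu}
u\leq\la_0^{-1}\log(Z_0\Gamma^2)\leq C(\ep B)^{1/3}\log(2B/\ep).
\end{equation}
By \eqref{relax}, $v$ obeys the same bound. The symmetry $(y,u,v)\mapsto(-y,-u,-v)$ gives the corresponding lower bounds.

Apply these estimates to the original solution with $K=C_0$. As $\ep^{1/3}\log(2/\ep)$ is bounded, we get $B\leq C+CB^{1/3}\log(2B)$. Hence $B\leq C$, and Part 1 follows from \eqref{supu}.

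\medskip
\noindent{\it Part 2.} Here the constants may depend on $\sigma$ and $T$. Define $Z_k$ and $S_k$ with $I=\{|y|\leq2\sigma\}$. Multiply \eqref{ent} by a cutoff in $y$ that equals $1$ on $I$ and vanishes for $|y|\geq3\sigma$, and integrate. On $\{2\sigma\leq|y|\leq3\sigma\}$ we have $e^{\la_ku}\leq1$ and $|Q|\leq\la_k(3P+2A|u_y|)$. By \eqref{mu} and \eqref{basic}, this set contributes at most
$$C(\la_k+\la_k^2r_k^{-\alpha-1})\leq C^{k+1}\ep^{-1}.$$
Thus $Z_k\leq CS_k+C^{k+1}\ep^{-1}$. In particular $Z_0\leq C/\ep$, and \eqref{iter} and \eqref{supu} follow as before. We conclude by using $B\leq C$ from Part 1. $\Box$

\medskip
For Darcy's law we need one more estimate. Its first half is the Oleinik-type bound of C. Burtea and B. Haspot \cite{BH}. Its second half is an analogue of the Aronson-B\'enilan inequality \cite{AB}. Recall that $\px=\rho\,\partial_y$.

\begin{lemma}\label{L4}
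Let $\gamma\geq\alpha$, let $v=0$ at $t=0$, and suppose that $\mu(\rho)=\rho^\alpha$ on the range of the solution. Put $\bar\kappa=\ep\gamma\bar\rho^{\gamma-\alpha}$ and $z_0=\max\{\bar\kappa,\max\px u|_{t=0}\}$. Then
\begin{equation}\label{AB}
\px v\leq\bar\kappa,\qquad\px u\leq\bar\kappa+\frac1{(\alpha+1)t},\qquad\rho\geq e^{-z_0t}\min\rho|_{t=0}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} The pressure is a convex function of $q=\rho^\alpha/\alpha$, with derivative $\kappa\leq\bar\kappa$. Hence $P_{yy}\geq\kappa q_{yy}=\kappa(v_y-u_y)$. Let $\Phi(\rho)=\ep\gamma\int_\rho^{\bar\rho}r^{\gamma-\alpha-2}dr$. Then $0\leq\Phi\leq\bar\kappa/\rho$ and $\Phi_t=\kappa u_y$, so
$$(v_y-\Phi)_t\leq-\kappa v_y\leq-\kappa(v_y-\Phi).$$
It follows that $v_y\leq\Phi$, and so $\rho v_y\leq\bar\kappa$.

The function $z=\rho u_y$ solves $z_t=-z^2+\rho(\alpha qz-P)_{yy}$. Also $\rho q_{yy}=\rho v_y-z\leq\bar\kappa-z$. At a spatial maximum of $z$ with $z\geq\bar\kappa$, we have $\alpha z-\kappa\geq\alpha(z-\bar\kappa)\geq0$, and therefore
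$$z_t\leq-z^2+(\alpha z-\kappa)\rho q_{yy}\leq-(\alpha+1)(z-\bar\kappa)^2 .$$
This gives the second bound, as well as $z\leq z_0$. The third follows from $\rho_t=-z\rho$. $\Box$

\subsection*{Proof of Theorem \ref{T1}}

{\it Approximation.} Let $\zeta_n$ be a nonnegative mollifier supported in $[-1/n,1/n]$. For large $n$, define $2n$-periodic data by
$$\vp(\rho_0^n)=\vp(\rho_0)*\zeta_n+e^{-n},\qquad u_0^n=u_0*\zeta_n\qquad\text{on }[-n,n].$$
Then $\rho_0^n\to\rho_0$ locally uniformly, and the mass of one period tends to $M$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
$$\mu_n(\rho)=\rho^\alpha+\delta_n^\alpha\chi(\rho/\delta_n),\qquad0<\delta_n<\min\rho_0^n .$$
Note that $\delta_n\to0$. Let $(\rho^n,u^n)$ be the solution on $[0,n]$ given by Theorem \ref{smooth}. Its initial effective velocity is $v_0*\zeta_n$, and \eqref{class} holds with $C_0$ independent of $n$, $\ep$ and $\delta_n$.

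If $\gamma\geq\alpha$ and $v_0=0$, we also take $\delta_n$ smaller than the lower bound for the density in \eqref{AB} at $t=n$. By a continuity argument, $\rho^n>\delta_n$ on $[0,n]$, and so \eqref{AB} holds for $(\rho^n,u^n)$.

\medskip
\noindent{\it Compactness.} By Proposition \ref{P}, $u^n$ and $v^n$ satisfy \eqref{bound}. So does $u^n+\px\vp(\rho^n)$, which lies between them because $\mu_n(\rho)\geq\rho^\alpha$. The functions $\vp(\rho^n)$ are thus uniformly bounded and uniformly Lipschitz in $x$. The flux $\rho^nu^n$ is bounded, so the continuity equation gives equicontinuity in time as well. Along a subsequence, $\rho^n\to\rho$ locally uniformly on $[0,\infty)\times\R$, while $u^n\to u$ and $\px\vp(\rho^n)\to\px\vp(\rho)$ weakly-$*$ in $L^\infty$ on bounded sets. The limit satisfies \eqref{bound}, $\rho\leq\bar\rho$ and $\int\rho\,dx\leq M$. It therefore has the integrability required in Definition \ref{Def}.

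By \eqref{basic}, $\iint\mu_n|\px u^n|^2dx\,dt\leq C$ over one period. On a compact rectangle contained in $\{\rho>0\}$, the momentum $\rho^nu^n$ is then bounded in $L^2_tH^1_x$, and its time derivative is bounded in $L^2_tH^{-1}_x$. The Aubin-Lions lemma gives $u^n\to u$ in $L^2_{loc}(\{\rho>0\})$. Since $u^n$ is bounded, $\rho^nu^n$, $\rho^n(u^n)^2$ and $(\rho^n)^\alpha u^n$ converge strongly in $L^2_{loc}([0,\infty)\times\R)$. Finally,
$$\mu_n\px u^n=\px\big((\rho^n)^\alpha u^n\big)-\alpha\rho^nu^n\px\vp(\rho^n)+\big(\mu_n-(\rho^n)^\alpha\big)\px u^n .$$
The first two terms converge to \eqref{visc} in distributions, and the last is $O(\delta_n^{\alpha/2})$ in $L^2_{loc}$. Hence $(\rho,u)$ is a weak solution.

\medskip
\noindent{\it The interface.} Divide \eqref{YU} by $m$ and use \eqref{sY}. This gives
\begin{equation}\label{kin}
s(t)-b=\lim_{m\to0}\int_0^t\langle u\rangle_m\,dt' .
\end{equation}
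The averages $\langle u\rangle_m$ obey \eqref{bound}, and the assertions about $s$ follow. The same argument applies to the left interface. $\Box$

\subsection*{Proof of Theorem \ref{T2}}

For $\gamma\geq\alpha$ we have $\ep R^\gamma\leq LR^\alpha/\alpha$. By \eqref{UV}, \eqref{YU} and $Y(0,\cdot)\geq0$,
$$V(t,m)\leq L\int_0^tU\,dt'\leq LY(t,m).$$
Part 1 now follows from Lemma \ref{L2}.

In Part 2, the first two inequalities of \eqref{AB} pass to the limit in distributions. For a.e. $t$, the bounded functions $u(t,\cdot)$ and $v(t,\cdot)$ are therefore monotone up to a linear function. They have left limits at $s(t)$, and so does $-\px\vp(\rho)=u-v$. As $m\to0$ we have $X(t,m)\to s(t)$, so
$$\langle u\rangle_m(t)\to u(t,s(t)^-),\qquad D_m(t)\to D(t)$$
for a.e. $t$, with uniform bounds. By \eqref{kin}, $\dot s=u(t,s(t)^-)$ a.e. Dividing \eqref{UV} by $m$ gives
$$\langle u\rangle_m(t)=D_m(t)+\alpha\ep\int_0^tR^{\gamma-\alpha}(t',m)D_m(t')\,dt' .$$
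Since $R(\cdot,m)\to0$ locally uniformly, dominated convergence yields \eqref{Darcy}. $\Box$

\subsection*{Proof of Theorem \ref{T3}}

We trap $Y$ between a convex function of time and a small translate of that function. Let
$$W(t,m)=Y(0,m)+\int_0^tV(t',m)\,dt' .$$
As $V$ is nonnegative and nondecreasing in $t$, the function $W(\cdot,m)$ is nondecreasing and convex. Fix $T>0$ and put
$$\tau_m=\frac1{\alpha\ep}\max_{t\leq T}R^{\alpha-\gamma}(t,m).$$
Because $\gamma<\alpha$, Lemma \ref{L1} shows that $\tau_m\to0$ as $m\to0$. For $t\leq T$,
\begin{equation}\label{YW}
0\leq Y(t,m)-W(t,m)=\frac1\alpha\int_0^tR^\alpha dt'\leq\tau_mV(t,m).
\end{equation}
Since $V=W_t$ is nondecreasing, we deduce that
$$W(t,m)\leq Y(t,m)\leq W(t+\tau_m,m).$$

Let $0\leq t_1<t_2\leq T$ and $t=\theta t_1+(1-\theta)t_2$ with $0<\theta<1$. For $0\leq t'<t$ and $m$ so small that $t'+\tau_m\leq t$,
$$Y(t',m)\leq W(t,m)\leq\theta Y(t_1,m)+(1-\theta)Y(t_2,m).$$
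By \eqref{sY}, $s(t')\leq\theta s(t_1)+(1-\theta)s(t_2)$. The function $s=\sup_mY(\cdot,m)/m$ is lower semicontinuous, so we may let $t'\uparrow t$. Thus $s$ is convex.

Lemma \ref{L2} gives $s\geq\tilde s$. With $s(0)=b$ and convexity, this yields the first inequality in \eqref{linear}, and the second if $c_0=0$. Otherwise let $0<c<c_0$. The profile \eqref{Bar} is supported in $[b-2d,b]$ and bounded there by $c(b-x)$. For small $d$ it lies below $\vp(\rho_0)$. By comparison, $\liminf_{t_0\to0}(\tilde s(t_0)-b)/t_0\geq c$. Letting $t_0\to0$ and then $c\uparrow c_0$ proves the second inequality.

Suppose now that $s(T)<\infty$. For $t<T$,
$$(T-t)V(t,m)\leq W(T,m)\leq Y(T,m)\leq m\,s(T).$$
Hence \eqref{YW} gives
$$\int_0^tD_m\,dt'=\frac{Y(t,m)-W(t,m)}m\leq\frac{\tau_m\,s(T)}{T-t}\to0 .$$
Since $0\leq Y/m\leq s(T)$, it follows that $W/m\to s$ in $L^1_{loc}([0,T))$. Differentiating twice in time, we obtain $F_m=W_{tt}/m\to\ddot s$ in $\mathcal D'(0,T)$. $\Box$

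\subsection*{Proof of Theorem \ref{T4}}

If $\vp(\rho_0)$ is concave on $[a,b]$, then $u_0\leq c_0$ and $v_0=0$. Part 1 follows from \eqref{linear} and Theorem \ref{T1} with $K_+=c_0$.

Part 2 rests on the following bound, valid for every $T>0$:
\begin{equation}\label{speed}
\limsup_{\ep\to0}\ \mathop{\rm ess\,sup}_{(0,T)}\dot s_\ep\leq\max_{[0,T]}\dot{\tilde s}.
\end{equation}
To prove it, fix $K>\max_{[0,T]}\dot{\tilde s}\geq0$. Let $\tilde y(t,x)=\int_{-\infty}^x\tilde\rho\,dx'$ and $\tilde d=\min(\tilde y,M-\tilde y)$. On the compact set $\overline\Sigma\cap\{t\leq T\}$, the function $\tilde d$ vanishes only on the two interfaces. There $\tilde u<K$, by Darcy's law and because the left interface is nonincreasing. We can thus fix $0<\sigma<M/12$ such that $\tilde u\leq K$ on $\overline\Sigma\cap\{t\leq T,\ \tilde d\leq5\sigma\}$.

Let $(\rho_\ep^n,u_\ep^n)$ be the periodic solutions from the proof of Theorem \ref{T1}. We measure the mass coordinate from the particle path issued from $x=-n$. A neighbourhood of $y=0$ on the circle then contains both edges of the gas. We claim that for all sequences $\ep_j\to0$ and $n_j\to\infty$, the solutions $(\rho^j,u^j)=(\rho_{\ep_j}^{n_j},u_{\ep_j}^{n_j})$ satisfy
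\begin{equation}\label{claim}
\limsup_{j\to\infty}\ \max_{t\leq T,\ |y|\leq2\sigma}u^j\leq K .
\end{equation}

The compactness estimates in the proof of Theorem \ref{T1} are uniform in $\ep$, so they apply to $(\rho^j,u^j)$. By \eqref{energy}, $\int|v^j|^2dy\leq C\ep_j$. Any limit therefore has $u=-\px\vp(\rho)$ on $\{\rho>0\}$, and solves \eqref{PM}. By uniqueness, $\rho^j\to\tilde\rho$ locally uniformly and $u^j\to\tilde u$ in $L^2_{loc}(\Sigma)$.

Choose $N$ such that $\tilde\rho(t,\cdot)$ is supported in $[-N,N]$ for $t\leq T$. The mass of $\rho^j$ in $[-N,N]$ and its mass in one period both tend to $M$, uniformly in $t\leq T$. Hence the mass in the rest of the period tends to $0$, and the mass coordinate of $\rho^j$ tends to $\tilde y$ uniformly on $[0,T]\times[-N,N]$. For large $j$, the set $\mathcal O=[0,T]\times\{\sigma\leq|y|\leq4\sigma\}$ thus corresponds to a subset of
$$\{t\leq T,\ \sigma/2\leq\tilde d\leq5\sigma\}.$$
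This is a compact subset of $\Sigma$ on which $\tilde u\leq K$. It follows that, on $\mathcal O$ and with constants independent of $j$,
$$c\leq A\leq C,\qquad|P_y|=\kappa|v^j-u^j|\leq C\ep_j,\qquad\|(u^j-K)_+\|_{L^2(\mathcal O)}\to0 .$$
Moreover, $u_0\leq K$ wherever $\tilde d(0,\cdot)\leq5\sigma$, including outside $[a,b]$. So $u^j\leq K$ on $\{0\}\times\{|y|\leq4\sigma\}$ for large $j$.

The function $w=(u^j-K-C\ep_jt)_+$, extended by $0$ to $t<0$, is then a subsolution of $w_t=(Aw_y)_y$ for $\sigma<|y|<4\sigma$, with $A=1$ for $t<0$. By \eqref{Moser}, $u^j\leq K+o(1)$ on $[0,T]\times\{2\sigma\leq|y|\leq3\sigma\}$. Since $v^j=0$ at $t=0$, Part 2 of Proposition \ref{P} gives \eqref{claim}.

Let $K'>K$. By \eqref{claim} there are $\ep_0,n_0$ such that $u_\ep^n\leq K'$ on $[0,T]\times\{|y|\leq2\sigma\}$ whenever $\ep\leq\ep_0$ and $n\geq n_0$. Fix $\ep\leq\ep_0$ and let $n\to\infty$ along the subsequence defining $(\rho_\ep,u_\ep)$. As above, the mass coordinates converge locally uniformly, now to $M-\mm$. Hence $u_\ep\leq K'$ a.e. on $\{t<T,\ \mm<2\sigma\}$. By \eqref{kin}, $\dot s_\ep\leq K'$ a.e. on $(0,T)$, which proves \eqref{speed}.

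We can now conclude. The functions $s_\ep$ are convex and uniformly Lipschitz. Let $s_*$ be any locally uniform limit of them as $\ep\to0$. By Theorem \ref{T3} and \eqref{speed}, $s_*$ is convex and
$$s_*(0)=b,\qquad s_*\geq\tilde s,\qquad\dot s_*(t)\leq\max_{[0,t]}\dot{\tilde s}\quad\text{for a.e. }t .$$
If $s_*=\tilde s$ on $[0,T]$, then $\tilde s$ is convex there. Conversely, if $\tilde s$ is convex on $[0,t_*]$, then $\dot s_*\leq\dot{\tilde s}$ on this interval, and so $s_*=\tilde s$ on it. The right derivative of $s_*$ at $t_*$ is then at least $\dot{\tilde s}(t_*)$. If in addition $\dot{\tilde s}\leq\dot{\tilde s}(t_*)$ on $[t_*,T]$, convexity and the upper bound force $\dot s_*=\dot{\tilde s}(t_*)$ on $(t_*,T)$. In both cases the limit is uniquely determined, so the whole family converges. $\Box$

\section{What is left undecided?}\label{S5}

1. Let $\gamma<\alpha$ and let $\tilde\rho$ be regular. The porous medium front may slow down and later exceed its previous top speed. From then on, we only prove that every limit interface is convex, lies ahead of $\tilde s$, and is no faster than $\max_{[0,t]}\dot{\tilde s}$. We expect its exact position to depend on collisions between thin layers of gas released at different times.

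2. For $\gamma<\alpha$, the kinematic condition $\dot s_\ep=u_\ep$ and Newton's law \eqref{Newton} are proved for averages over the outer layer, not for pointwise traces. We do not claim that the rate $\omega(\ep)$ is optimal. Uniqueness of weak solutions is neither used nor claimed: Part 1 of Theorem \ref{T2} and Theorem \ref{T3} hold for all of them.

3. The proofs are one-dimensional. Lemma \ref{L1} uses the ordering of the particles, and Lemma \ref{L3} uses the scalar nature of the velocity. We do not know whether $\gamma=\alpha$ remains the threshold in higher dimension.

\end{document}
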